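\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rp}{\mathbb{R}_+^d}
\newcommand{\stmt}[2]{\medskip\noindent$\blacksquare$ {\bf #1:} #2\hfill$\blacksquare$\par\medskip}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}

\title{Non-Equilibrium Thermodynamics without Pure Friction\\
An Ordinal Axiom for Jarzynski's Equality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
Muschik obtained Jarzynski's equality from the axiom that the mean exponential work does not depend on the protocol. That axiom already contains the exponential function and the temperature. We derive both from an axiom which only compares probability distributions: adding a cycle to a process never shifts the whole work distribution upwards by a fixed amount. For processes which can be composed and repeated, this absence of pure friction is necessary and sufficient for Jarzynski's equality. The free energy and the Second Law follow, and for several reservoirs so do their temperatures and the integral fluctuation theorem for heat engines. A mild condition on the tails is needed for protocols without feedback, as a counterexample shows. For one reservoir it can be dropped if protocols may be stopped according to the measured work.

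\section{Introduction}

Thermodynamic laws can be founded on microscopic motion or on postulates about measurable exchanges of work and heat. For the Second Law both foundations are well developed. For Jarzynski's equality \cite{J97}, the second was proposed by Muschik \cite{Mu}. He treats the work $W$ as a stochastic variable, presupposes the Second Law and reversible processes, and obtains the equality from his Second Basic Axiom: the mean value $\av{e^{-\beta W}}$ is the same for all protocols. This leaves open why an exponential should appear, and why one number $\beta$ should serve all systems in contact with a reservoir.

Both questions are answered here. We use an axiom which follows from Muschik's but mentions no mean value, temperature or free energy. We prove that it forces Jarzynski's equality. As a corollary, the protocol independence of {\em any} statistic which increases with the work has the same consequence.

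Sect.~\ref{JP} describes the processes and the earlier work, and sect.~\ref{AX} states the axioms. In sect.~\ref{JE}, three lemmata lead to the main theorem. Its consequences are drawn in sect.~\ref{SR}, and two counterexamples in sect.~\ref{CE} show that its hypotheses are needed. A summary and a discussion follow.

\section{The Jarzynski Process\label{JP}}

A closed system starts in an equilibrium state $A$, is driven by a protocol while in contact with a heat reservoir, and relaxes to an equilibrium state $B$. Jarzynski's equality for the work done on it reads
\begin{equation}\label{je}
\av{e^{-\beta W}}=e^{-\beta[F(B)-F(A)]}.
\end{equation}
A process with $B=A$ is a {\em cycle}. As in \cite{Mu}, realizations of a cycle with $W<0$ are called {\em non-regular}.

We allow $d\geq1$ reservoirs. Each system begins and ends in equilibrium with one of them, its home reservoir. The {\em deposit} of a process is the vector $X\in\mathbb{R}^d$ whose $i$-th component is the heat given to reservoir $i$, the energy change of the system being booked with its home reservoir. By the First Law, the components add up to $W$. For one reservoir, simply $X=W$.

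The equality (\ref{je}) and its version for several reservoirs \cite{J99} are usually derived from Hamiltonian or Markovian dynamics with canonical initial states \cite{J97,Crooks,Seifert}, or from operations on a Gibbs bath \cite{AMOP}. Szilard \cite{Szilard}, Maroney \cite{Maroney} and Hiura \cite{Hiura} start from forms of the Second Law, but their target is the distribution of equilibrium fluctuations. Mu, Pomatto, Strack and Tamuz \cite{MAS} show that a monotone statistic which is additive for all independent bounded variables is a mixture of logarithmic exponential averages. Applied to the work, this would presuppose an additive statistic and leave a mixture of temperatures. We know of no earlier derivation of (\ref{je}) which assumes neither microscopic input nor properties of a particular average.

\section{Introducing the Axioms\label{AX}}

Vector inequalities are meant componentwise. We write $\one=(1,\dots,1)$, $e_i$ for the unit vectors, and $|\theta|=\sum_i\theta_i$ for $\theta\in\Rp=[0,\infty)^d$. Random summands are always independent, and $X^{(n)}$ is the sum of $n$ copies of $X$.

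\subsection{Stochasticity and composition}

The first axiom is that of \cite{Mu}.

\stmt{First Axiom}{Each protocol determines a probability distribution of the deposit.}

We denote a process by its deposit. The second axiom expresses that equilibrium states have no memory.

\stmt{Second Axiom}{The deposits of processes performed in succession, or on separate systems, are independent and add up. The idle cycle $0$ is a cycle, and so is a sum of cycles. If $Y$ is a cycle and $0<q<1$, its {\em random repetition}
\begin{equation}\label{rep}
Y^{[q]}=Y_1+\dots+Y_N,\qquad \Pr(N=n)=(1-q)q^n\quad(n\geq0),
\end{equation}
with copies $Y_l$ of $Y$ and an independent $N$, is a cycle.}

The number $N$ is drawn in advance, so no feedback is involved. Any family of cycles generates a class which is closed under these operations. If $\mu$ and $\rho$ are the distributions of $Y$ and $Y^{[q]}$, then
\begin{equation}\label{renew}
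\rho=(1-q)\delta_0+q\,\mu*\rho\ \geq\ q\,\mu*\rho .
\end{equation}

\subsection{Pure friction}

We write $U\succeq V$ if $\av{f(U)}\geq\av{f(V)}$ for all bounded, measurable, non-decreasing $f$. This is the usual stochastic order. For $d=1$ it means $\Pr(U\leq w)\leq\Pr(V\leq w)$ for all $w$.

\stmt{Third Axiom (no pure friction)}{There are no cycles $X$, $Z$ and no $L>0$ with
\begin{equation}\label{fr}
X+Z\ \succeq\ Z+L\one .
\end{equation}}

For one reservoir, (\ref{fr}) says that adding the cycle $X$ raises every quantile of the work of $Z$ by at least $L$. The cycle would dissipate without ever improving the chance of a low work value. The case $Z=0$ forbids a sure loss, which corresponds to the observation in \cite{Mu} that irreversible processes must have non-regular realizations. Since (\ref{fr}) implies $X^{(n)}+Z\succeq Z+nL\one$, it suffices to forbid (\ref{fr}) for one arbitrarily large $L$.

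\subsection{An example\label{EX}}

Let $d=1$, and consider the cycles
\begin{equation}\label{ex}
Y=\begin{cases}-1&\text{with probability }1/3\\ +1&\text{with probability }2/3,\end{cases}
\qquad
X=\begin{cases}-1&\text{with probability }1/21\\ +2&\text{with probability }20/21.\end{cases}
\end{equation}
Every non-idle cycle built from them has positive mean work and non-regular realizations. By (\ref{renew}), $Z=Y^{[2/3]}$ takes the integer value $k$ with probability $z_k=\frac37\min(4^k,2^{-k})$. Because $z_{k+1}\leq4z_k$,
\[
\Pr(X-1+Z\leq k)-\Pr(Z\leq k)=\tfrac1{21}(z_{k+1}+z_{k+2}-20z_k)\leq0 .
\]
Thus $X+Z\succeq Z+1$. The Third Axiom forbids these two cycles to occur at the same reservoir, although the Second Law for mean values permits it.

\subsection{Tame processes and thermometers}

For the analysis we introduce
\[
M_X(\theta)=\av{e^{-\theta\cdot X}}\in(0,\infty],\qquad\theta\in\Rp .
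\]
We call $X$ {\em tame} if the set where $M_X$ is finite is open in $\Rp$. Deposits which are bounded below are tame, and so are Gaussian and two-sided exponential ones. Three elementary facts will be used.
\begin{itemize}
\item[(i)] If $X$ is tame, its mean exists in $(-\infty,\infty]^d$, and $M_X$ is continuous where it is finite. Continuity follows by dominated convergence, since on a small box $e^{-\theta\cdot X}$ is bounded by the sum of its values at the corners.
\item[(ii)] Sums and random repetitions preserve tameness, because $M_{X+Y}=M_XM_Y$, and $M_{Y^{[q]}}=(1-q)/(1-qM_Y)$ is finite exactly where $qM_Y<1$.
\item[(iii)] If $X$ is tame and all components of its mean are positive, there is $\varepsilon>0$ with $M_X(\theta)<1$ for $0<|\theta|\leq\varepsilon$. Indeed, the slope at $0$ along each axis is negative, and $M_X$ is convex.
\end{itemize}

To exclude empty theories, we assume throughout that two devices exist for each reservoir $i$:
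\begin{itemize}
\item a {\em thermometer}, that is, a tame cycle which deposits energy only in reservoir $i$, the amount having positive mean and being negative with positive probability;
\item a {\em heat pump}, that is, a cycle with finite mean whose mean deposit is negative in every reservoir other than $i$.
\end{itemize}
For $d=1$ the second requirement is void, and the first asks for a single tame irreversible cycle with non-regular realizations.

\section{Jarzynski's Equality\label{JE}}

\subsection{Three lemmata}

The first two axioms are assumed from now on. The candidates for the inverse temperatures form the set
\begin{equation}\label{D}
D=\{\theta\in\Rp:\ M_Y(\theta)\leq1\text{ for all cycles }Y\}.
\end{equation}
It contains $0$, is closed by Fatou's lemma, and is bounded because of the thermometers. We show that pure friction arises whenever $M_X<1$ on $D\setminus\{0\}$ for a tame cycle $X$ with positive mean.

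That an independent background $Z$ can create stochastic dominance is known. Aubrun and Nechita \cite{AN} and Fritz \cite{Fritz} give criteria for bounded variables and bounded $Z$. Pomatto, Strack and Tamuz \cite{PST} treat unbounded $Z$ and construct it by geometric sums, an idea they credit to Ruzsa and Sz\'ekely. Closest is Theorem~1 of \cite{BG}: a bounded real $X$ with $M_X(\theta)\leq1$, $\theta>0$, satisfies $X+Z\succeq Z$ if the density of $Z$ has logarithmic derivative at most $\theta$. In these results the background is chosen freely or has a prescribed shape. Here it has to be built from the available cycles, about which almost nothing is known.

Call a pair $(x,c)\in\mathbb{R}^d\times(0,\infty)$ a {\em step} if $\Pr(Y\leq x)>e^{-c}$ for some cycle $Y$. The first lemma is a form of the standard argument behind Cram\'er's theorem.

\stmt{Lemma I}{A vector $\theta\in\Rp$ lies in $D$ if and only if $\theta\cdot x+c\geq0$ for all steps $(x,c)$.}

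\pf The condition on the steps is equivalent to
\begin{equation}\label{chern}
\Pr(Y\leq x)\leq e^{\theta\cdot x}\quad\text{for all cycles $Y$ and all }x .
\end{equation}
For $\theta\in D$ this is Markov's inequality. Conversely, assume (\ref{chern}), and let $r$ be a positive integer. The cube $[-nr,nr]^d$ is covered by $(2nr+1)^d$ cells $\prod_i(x_i-1,x_i]$. By (\ref{chern}) for the cycle $Y^{(n)}$, each cell contributes at most $e^{|\theta|}$ to $M_{Y^{(n)}}(\theta)$. Hence
\[
\av{e^{-\theta\cdot Y};\,\|Y\|_\infty\leq r}^n\leq(2nr+1)^de^{|\theta|},
\]
where the semicolon restricts the mean to the stated event. Take the $n$-th root, let $n\to\infty$, and then let $r\to\infty$.\qed

\stmt{Lemma II}{Let $(x_j,c_j)$, $j=1,\dots,k$, be steps for which
\[
\Pi=\{\theta\in\Rp:\ \theta\cdot x_j+c_j\geq0\text{ for all }j\}
\]
is bounded, and let ${\cal V}$ be the set of vertices of $\Pi$. There are a cycle $Z$ and constants $R,K>0$ with the following property. For every bounded, measurable, non-decreasing $f$, the function $h(x)=\av{f(x+Z)}$ satisfies
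\begin{equation}\label{har}
h(0)-h(x)\ \leq\ K\,[h(0)-h(-R\one)]\sum_{v\in{\cal V}}e^{-v\cdot x}\qquad(x\in\mathbb{R}^d).
\end{equation}}

\pf Choose cycles $Y_j$ belonging to the steps, and then $R>0$ and $q<1$ such that
\begin{equation}\label{box}
q\Pr(-R\one\leq Y_j\leq x_j)\geq e^{-c_j}\quad\text{for all }j .
\end{equation}
Put $Z=Y_1^{[q]}+\dots+Y_k^{[q]}$. The function $h$ is non-decreasing, and
\[
g(y):=h(y)-h(y-R\one)=\av{f(y+Z)-f(y+Z-R\one)}
\]
is the mean of a non-negative function of $y+Z$. Therefore (\ref{renew}) gives
\begin{equation}\label{super}
g(y)\geq q\av{g(y+Y_j)} .
\end{equation}
For each $y$ and $j$ there is consequently a vector $u$ with
\begin{equation}\label{move}
-R\one\leq u\leq x_j,\qquad g(y+u)\leq e^{c_j}g(y),
\end{equation}
since otherwise (\ref{box}) would make the right side of (\ref{super}) larger than $g(y)$. Monotonicity of $h$ gives $h(y)-h(y+u)\leq g(y)$ for this $u$.

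Now fix $x$, and put $s=\sum_j\|x_j\|_\infty$ and $x'=x-s\one$. The set $\Pi$ is bounded and contains $0$, so the duality theorem of linear programming yields
\[
\min\Big\{\sum_jt_jc_j:\ t_j\geq0,\ \sum_jt_jx_j\leq x'\Big\}
=\max_{\theta\in\Pi}(-\theta\cdot x')=\max_{v\in{\cal V}}(-v\cdot x').
\]
Round a minimizer down to integers $n_j$. Then
\begin{equation}\label{cost}
\sum_jn_jx_j\leq x,\qquad C:=\sum_jn_jc_j\leq s\max_{v\in{\cal V}}|v|+\max_{v\in{\cal V}}(-v\cdot x).
\end{equation}
Start at $y_0=0$, and make $n_j$ moves (\ref{move}) of each type $j$. This gives points $y_0,\dots,y_m$ with $y_m\leq x$ and $g(y_l)\leq e^{C-(m-l)c}g(0)$, where $c=\min_jc_j>0$. Hence
\[
h(0)-h(x)\leq h(0)-h(y_m)\leq\sum_{l<m}g(y_l)\leq\frac{e^C}{e^c-1}\,g(0).
\]
Together with (\ref{cost}), this is (\ref{har}), with $K$ independent of $f$ and $x$.\qed

\stmt{Lemma III}{Let $X$ be a tame random vector, not necessarily a cycle. Suppose that its mean is positive in each component and that $M_X<1$ on $D\setminus\{0\}$. Then there is a cycle $Z$ such that, for every $L\geq0$,
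\[
X^{(n)}+Z\ \succeq\ Z+L\one\quad\text{for all sufficiently large }n .
\]}

\pf By (i) and (iii), the set $O=\{0\}\cup\{M_X<1\}$ is open in $\Rp$, and it contains $D$. The thermometers provide steps $(-\eta e_i,c_i)$ with $\eta>0$, which confine $\theta$ to a box. The part of this box outside $O$ is compact. By Lemma~I, each of its points violates the inequality of some step, and so does a neighbourhood of that point. Finitely many steps therefore define a bounded $\Pi\subset O$. In particular, $M_X(v)<1$ at every vertex $v\neq0$.

Take $Z$, $R$, $K$ from Lemma~II, and put $V_n=X^{(n)}-(R+L)\one$. We use $h(x)\geq h(0)$ for $x\geq0$ and (\ref{har}) for all other $x$. This gives
\[
h(0)-\av{h(V_n)}\leq K[h(0)-h(-R\one)]
\Big\{\Pr(V_n\not\geq0)+\sum_{v\in{\cal V}\setminus\{0\}}e^{(R+L)|v|}M_X(v)^n\Big\}.
\]
The braces do not depend on $f$. They tend to zero, the first term by the law of large numbers. Once they are below $1/K$, we have $\av{h(V_n)}\geq h(-R\one)$ for every $f$. This says that $V_n+Z\succeq Z-R\one$, which is the assertion.\qed

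\subsection{The main theorem}

\stmt{Theorem 1}{If there is no pure friction, there is exactly one vector $\beta$ with positive components such that
\begin{equation}\label{main}
\boxed{\ \av{e^{-\beta\cdot X}}=1\quad\text{for every tame cycle }X.\ }
\end{equation}
All other cycles satisfy $\av{e^{-\beta\cdot X}}\leq1$. Conversely, if $\av{e^{-\beta\cdot X}}=1$ for all cycles and some $\beta\in\Rp\setminus\{0\}$, there is no pure friction.}

\pf Suppose that for each $\theta\in D\setminus\{0\}$ some tame cycle has $M(\theta)<1$. Let $X_0$ be the sum of the $d$ thermometers. By (iii), $M_{X_0}<1$ for $0<|\theta|\leq\varepsilon$. The compact set $D\cap\{|\theta|\geq\varepsilon\}$ is covered by finitely many open sets $\{M_{X_l}<1\}$, with tame cycles $X_1,\dots,X_r$. For large $m\geq1$, the tame cycle
\[
X=X_0^{(m)}+X_1+\dots+X_r
\]
has positive mean in every component. At each point of $D\setminus\{0\}$, all factors of $M_X$ are at most $1$ and one is smaller. Lemma~III then produces pure friction.

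The supposition is therefore false. There is $\beta\in D\setminus\{0\}$ at which no tame cycle has $M(\beta)<1$. This proves (\ref{main}) and the inequality for all cycles.

If $\beta_i=0$, the heat pump $H$ of reservoir $i$ would have $\av{\beta\cdot H}<0$. Jensen's inequality would give $M_H(\beta)>1$, which is impossible. So all $\beta_i$ are positive. For the $i$-th thermometer, $M$ is a strictly convex function of $\theta_i$ alone and equals $1$ at $0$. It has at most one positive solution of $M=1$, so $\beta$ is unique.

For the converse, test $U\succeq V+L\one$ with $f(x)=-\min(e^{-\beta\cdot x},k)$ and let $k\to\infty$. We obtain
\begin{equation}\label{mono}
M_U(\beta)\leq e^{-L|\beta|}M_V(\beta),
\end{equation}
which is impossible for $L>0$ if both means are $1$.\qed

The relation $M(\beta)=1$ and tameness are both inherited by sums and random repetitions. So {\em for any class generated by tame cycles, the Third Axiom is equivalent to} (\ref{main}). For cycles, Muschik's axiom reads $M(\beta)=1$, by comparison with the idle cycle. It therefore implies ours.

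\subsection{The free energy}

\stmt{Corollary 1}{Assume that there is no pure friction. Consider a system with home reservoir $i$, each of whose equilibrium states can be reached from any other by a tame process. There is a state function $F$, unique up to a constant, such that every tame process from $A$ to $B$ satisfies
\begin{equation}\label{open}
\av{e^{-\beta\cdot X}}=e^{-\beta_i[F(B)-F(A)]}.
\end{equation}
For all other processes, the left side is at most the right side.}

\pf Choose a reference state, and tame processes $U_A$ from it to $A$ and $U'_A$ from $A$ back to it. By (\ref{main}), $M_{U_A}(\beta)M_{U'_A}(\beta)=1$, so both factors are finite. Define $F(A)=-\beta_i^{-1}\ln M_{U_A}(\beta)$, and apply Theorem~1 to the cycle $U_A+X+U'_B$. Equation (\ref{open}) fixes all differences of $F$.\qed

For $d=1$, (\ref{open}) is Jarzynski's equality (\ref{je}). If non-stochastic reversible processes exist, as in \cite{Mu}, it shows that $F(B)-F(A)$ is their work. Thus $F$ is the usual free energy.

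\subsection{Arbitrary tails}

For one reservoir, tameness can be dropped if the experimenter has two further operations:
\begin{itemize}
\item {\em stopping}: repeat a cycle at most $n$ times, and stop as soon as the accumulated work is below a given threshold;
\item {\em lottery}: draw a cycle at random from a countable list.
\end{itemize}
Both preserve $M(\beta)=1$, the first by optional stopping for the martingale $e^{-\beta Y^{(n)}}$.

\stmt{Theorem 2}{Let $d=1$, and let the class of cycles be closed under stopping and lotteries as well. There is no pure friction if and only if, for some $\beta>0$, every cycle satisfies $\av{e^{-\beta W}}=1$. Corollary~1 then holds with the word ``tame'' omitted.}

\pf Take $\beta$ from Theorem~1. It remains to produce pure friction from a cycle $X$ with $M_X(\beta)<1$.

We first construct cycles with prescribed rare gains, by the Cram\'er--Lundberg change of measure. Let $Y$ be the thermometer, $\mu$ its distribution, and $S_n$ its partial sums. The probability distribution $e^{-\beta y}\mu(dy)$ has a finite second moment by tameness, and mean $-M_Y'(\beta)<0$ by strict convexity.

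Lorden's inequality \cite{Lorden} states that a random walk with increments $\xi$ of positive mean overshoots any level $b\geq0$ by at most $\av{\max(\xi,0)^2}/\av{\xi}$ on average. Apply it to $-S_n$ under the changed measure, and let $w$ be twice this bound. For $j\geq0$, let $\tau_j$ be the first $n$ with $S_n<-jw$. Under the changed measure, $\tau_j$ is finite, and $S_{\tau_j}\geq-(j+1)w$ with probability at least $1/2$.

On $\{\tau_j=n\}$, the original measure has density $e^{\beta S_n}$ relative to the changed one. Stopping at $\min(\tau_j,n_j)$, with $n_j$ large, therefore gives a cycle $G_j$ with
\begin{equation}\label{Gj}
\Pr\big(-(j+1)w\leq G_j\leq-jw\big)\geq\tfrac14e^{-\beta(j+1)w}.
\end{equation}

Fix $L>0$ and put $V=X^{(n)}-2w-L$. Then $M_V(\beta)\to0$ as $n\to\infty$, so we can choose $n$ with
\[
\Pr(V<0)\leq\tfrac12,\qquad
\sum_{i\geq1}e^{\beta iw}\Pr(V<-iw)\leq\frac{M_V(\beta)}{1-e^{-\beta w}}\leq\tfrac1{16}.
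\]
Let $G$ be the lottery which selects $G_j$ with probability $16\,e^{\beta(j+1)w}\Pr(V<-(j+1)w)$, and the idle cycle otherwise. Put $Z=G^{[1/2]}$. For $f$ as before, define
\[
h(x)=\av{f(x+Z)},\qquad g(y)=h(y)-h(y-2w),\qquad a_i=h(-iw)-h(-(i+1)w).
\]
Then $g(0)\geq a_0$, and $g\geq a_{j+1}$ on $[-(j+1)w,-jw]$. As in (\ref{super}), and by (\ref{Gj}),
\[
g(0)\geq\tfrac12\av{g(G)}\geq2\sum_{i\geq1}a_i\Pr(V<-iw).
\]
Monotonicity of $h$ now gives
\[
h(0)-\av{h(V)}\leq\sum_{i\geq0}a_i\Pr(V<-iw)\leq\tfrac12g(0)+\tfrac12g(0).
\]
Thus $\av{h(V)}\geq h(-2w)$ for every $f$, that is, $X^{(n)}+Z\succeq Z+L$. The converse is part of Theorem~1, and the proof of Corollary~1 carries over unchanged.\qed

\section{Some Results\label{SR}}

\subsection{Second Law and absolute temperature}

The Second Law was not assumed. Its only trace in the hypotheses is the positive mean of one thermometer per reservoir. By Jensen's inequality, Theorem~1 and Corollary~1 give
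\begin{equation}\label{cl}
\sum_i\beta_i\av{X_i}\geq0\quad\text{for cycles},\qquad
\av{W}\geq F(B)-F(A)\quad\text{for }d=1,
\end{equation}
whenever the means are finite. The first relation is Clausius' inequality.

Suppose that Kelvin temperatures $T_i$ are defined by Carnot cycles. That is, between any two reservoirs $i\neq j$ there are cycles whose mean deposits $(\av{X_i},\av{X_j})$ come arbitrarily close in direction to $(T_i,-T_j)$, the other components being zero. Then (\ref{cl}) gives $\beta_iT_i\geq\beta_jT_j$, and exchanging $i$ and $j$ gives equality. Hence $\beta_i=1/(kT_i)$ with one constant $k$ for all reservoirs and systems. Szilard \cite{Szilard} reached such a universal constant for equilibrium fluctuations.

\subsection{Any protocol-independent statistic suffices}

\stmt{Corollary 2}{Fix states $A$ and $B$ joined by some process. Let $\Phi$ assign a real number to the distribution of each process from $A$ to $B$, including those to which cycles have been added. Suppose that $\Phi(U)>\Phi(V)$ whenever $U\succeq V+L\one$ for some $L>0$. If $\Phi$ is protocol independent, then the conclusions of Theorem~1 and Corollary~1 hold.}

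\pf Let $P$ be a process from $A$ to $B$. Pure friction (\ref{fr}) would give $P+X+Z\succeq P+Z+L\one$, and hence two different values of $\Phi$.\qed

Muschik's axiom is the case $\Phi=-\beta^{-1}\ln\av{e^{-\beta W}}$. In Corollary~2, $\Phi$ need not be a mean value, nor additive, nor continuous.

\subsection{The amount of pure friction}

Let $d=1$, and drop the Third Axiom. Then $D=[0,\beta_*]$ for some $\beta_*\geq0$. Define the pure friction of a cycle $X$, per repetition, by
\[
\varphi(X)=\sup\{\delta\in\mathbb{R}:\ X^{(n)}+Z\succeq Z+n\delta\text{ for some $n\geq1$ and some cycle }Z\}.
\]

\stmt{Corollary 3}{If $\beta_*>0$, every tame cycle satisfies
\begin{equation}\label{def}
\av{e^{-\beta_*X}}=e^{-\beta_*\varphi(X)}.
\end{equation}}

\pf If $X^{(n)}+Z\succeq Z+n\delta$, use (\ref{mono}), which holds for shifts of either sign, and cancel $M_Z(\beta_*)\in(0,1]$. This gives $M_X(\beta_*)\leq e^{-\beta_*\delta}$. If this inequality is strict for some $\delta$, then $M_{X-\delta}<1$ on $(0,\beta_*]$ by convexity, and $X-\delta$ has positive mean by Jensen's inequality. Lemma~III for $X-\delta$ with $L=0$ gives $\varphi(X)\geq\delta$.\qed

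So the theory is stable: pure friction of at most $\delta$ changes Jarzynski's equality by at most the factor $e^{-\beta_*\delta}$. In the example (\ref{ex}), $\beta_*=\ln2$ and $\varphi(X)=\log_23$. Deficits of the form (\ref{def}) are known microscopically as absolute irreversibility \cite{MFU}. Here they are characterized by work distributions alone.

\section{Two Counterexamples\label{CE}}

In both examples $d=1$, and the thermometer is the cycle $Y$ of (\ref{ex}). It forces $\beta=\ln2$.

\subsection{Finite lotteries cannot replace random repetition}

Let $X$ take the values $-1$ and $2$ with probabilities $9/17$ and $8/17$. Its mean is positive, and
\[
\av{2^Y}=\av{4^{-Y}}=\tfrac32,\qquad\av{2^X}=\av{4^{-X}}=\tfrac{73}{34}.
\]
The relation $\av{2^W}=\av{4^{-W}}$ is preserved by sums and finite lotteries. In the class which these operations generate, all works are bounded, and the strictly increasing function $2^w-4^{-w}$ always has mean zero. So there is no pure friction. But $\av{2^{-X}}=20/17$, and Jarzynski's equality fails.

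\subsection{Tameness is needed in Theorem 1}

For $k\geq1$ put $x_k=2^{k^2}$ and $p_k=2^{-x_k-k-2}$. Let $X=-x_k$ with probability $p_k$, and $X=2$ otherwise. Then $M_X(\beta)\leq1/2$. We show that the class generated by $X$ and $Y$ under the Second Axiom nevertheless has no pure friction.

Each cycle $U$ of this class is a sum of $N_U$ copies of $X$ and $N'_U$ copies of $Y$. The counts are independent of the summands. By induction on the construction, $\av{r^{N_U+N'_U}}<\infty$ for some $r>1$. We claim that
\begin{equation}\label{jump}
\limsup_{k\to\infty}\frac{\Pr(U\leq t-x_k)}{p_k}\leq\av{N_U}\quad\text{for all }t,\qquad
\lim_{t\to\infty}\liminf_{k\to\infty}\frac{\Pr(U\leq t-x_k)}{p_k}=\av{N_U}.
\end{equation}

The probability that some copy of $X$ is at most $-x_k$ is bounded by $(\av{N_U}+o(1))p_k$. On the complementary event we apply Markov's inequality with $\theta_k=\beta(1+1/x_{k-1})$. We have
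\[
\av{e^{-\theta_kX};\,X>-x_k}\leq2M_X(\beta)\leq1,
\]
and $M_Y(\theta_k)\leq r$ for large $k$. That event therefore contributes $O(2^{-x_k-x_k/x_{k-1}})=o(p_k)$, which proves the upper bound.

For the lower bound, fix the counts, with $N_U=n\geq1$. Consider the event that exactly one copy of $X$ equals $-x_k$ and the other summands total at most $t$. Its probability is at least $np_k(\pi_t-np_k)$, where $\pi_t$ is the probability that $n-1$ copies of $X$ and $N'_U$ copies of $Y$ total at most $t$. Since $\pi_t\uparrow1$, Fatou's lemma and monotone convergence complete the proof of (\ref{jump}).

Now let $V$ and $Z$ be cycles with $V+Z\succeq Z+L$, $L>0$. Then (\ref{jump}) gives $\av{N_V}+\av{N_Z}\leq\av{N_Z}$. So $V$ contains no copy of $X$, and $M_V(\beta)=1$. As $0<M_Z(\beta)\leq1$, this contradicts (\ref{mono}).

\section{Summary}

\begin{itemize}
\item For tame processes which can be composed and randomly repeated, Jarzynski's equality is equivalent to the absence of pure friction (Theorem~1, Corollary~1).
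\item The exponential form, the temperatures of any finite number of reservoirs, the free energy and Clausius' inequality are consequences of the axioms.
\item For one reservoir, with stopping and lotteries, the equality holds for all processes, whatever their tails (Theorem~2).
\item The exponential mean in Muschik's axiom can be replaced by any statistic which increases with the work (Corollary~2).
\item For one reservoir, the deviation from Jarzynski's equality measures the pure friction exactly (Corollary~3).
\item Random repetition cannot be replaced by finite lotteries, and tameness cannot be omitted from Theorem~1.
\end{itemize}

\section{Discussion}

The Third Axiom is a qualitative fluctuation-dissipation principle: dissipation must be accompanied by fluctuations which no background process can hide. Composition makes this principle quantitative. If two cycles indicate different temperatures, random repetition of the hotter one hides the fluctuations of the colder one, and only its dissipation remains. For Gaussian works with positive means, the principle thus demands that the ratio of variance to mean be the same for all cycles at a reservoir. The common value is $2/\beta$.

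The result has limits. The independence of successive processes is an idealization, and the Third Axiom refers to entire distributions, so a finite experiment can test it only approximately. The axioms give the existence of the constant $k$, but not its value. They contain no time reversal, and we make no claim about Crooks' detailed relation \cite{Crooks}. Theorem~2 is proved for one reservoir only. Finally, we have not used the further postulates of \cite{Mu} on the frequency of non-regular realizations. They cannot hold for all protocols, since that frequency can be brought close to one in accordance with (\ref{je}) \cite{CMG}.

\end{document}
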